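# The exact strength of artifacts in the limited-data spherical Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barannyk, Frikel and Nguyen showed, in dimensions two and three, that a window vanishing to order $k$ at the edge of the aperture makes reconstruction artifacts at least $k$ orders smoother than the singularities generating them. They obtained $k+\frac12$ only in the plane, and only for nondegenerate conormal singularities.

We prove the gain $k+\frac12$ for every compactly supported distribution, in every dimension, for almost every position of the edge. The positions where the gain $k+\beta$ fails have zero $2\beta$-dimensional Hausdorff measure, and this is optimal. For an arbitrary bounded window, we show that the gain valid for all objects is exactly the Hölder–Zygmund regularity of the window. We also determine the full kernel and the exact order of the artifacts of nondegenerate conormal singularities in every dimension.

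## 1. Introduction

### 1.1. Setting

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded convex open set with smooth boundary $S$ and outer normal $\nu$. For a window $\chi\in L^\infty(S)$, the filtered backprojection of spherical means studied in [BFN] is

$$T_\chi f(x)=\frac1{2\pi^n}\int_S\int_{\mathbb R}\int_\Omega e^{i\tau(|x-z|^2-|y-z|^2)}|\tau|^{n-1}\langle z-x,\nu_z\rangle\,\chi(z)f(y)\,dy\,d\tau\,dS(z).$$

Write $[x,z,\tau]=(x,2\tau(x-z))$ for $x\in\Omega$, $z\in S$, $\tau\ne0$. Each $p\in T^*\Omega\setminus0$ has exactly one such representation for each sign of $\tau$. The corresponding points $z_+(p),z_-(p)$ are the intersections of $S$ with the line defined by $p$.

Let $\rho\in C^\infty(S;\mathbb R)$, let $I\subset\rho(S)$ be an open interval of regular values, and let $k\ge0$ be real. For $u\in I$, the aperture $\{\rho\ge u\}$ has edge $\gamma_u=\{\rho=u\}$. Put

$$\chi_u(z)=w(z,u)\,(\rho(z)-u)_+^k,\qquad T_u=T_{\chi_u}.$$

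Here $v_+^0$ is the Heaviside function, and $w\in C^\infty(S\times\mathbb R)$ is nonzero when $z\in\gamma_u$. Every smooth aperture with a window vanishing to order exactly $k$ belongs to such a family. Our upper bounds do not use the nonvanishing of $w$.

The artifact relation is $\Lambda_u=\Lambda_u^+\cup\Lambda_u^-$, where

$$\Lambda_u^\pm=\{([x,z,\tau],[y,z,\tau]):\ z\in\gamma_u,\ \pm\tau>0,\ |x-z|=|y-z|,\ x-y\perp T_z\gamma_u\}.$$

We say that $q$ *generates* $p$ if $(p,q)\in\Lambda_u$. For fixed $y$ and $z$, the point $x$ lies on a circle, the *artifact circle*.

We write $\Delta$ for the diagonal relation, $\mathrm{WF}^r$ for the $H^r$ wave front set, and $\mathcal H^\alpha$ for Hausdorff measure ($\mathcal H^0$ is counting measure). The letters $A,B$ denote pseudodifferential operators of order zero with compactly supported kernels.

### 1.2. Known results

Frikel and Quinto [FQ] located the possible artifacts. The best results I know on their strength for curved $S$ are those of [BFN]. For $n\in\{2,3\}$ and integer $k$, they are as follows.

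1. The kernel of $T_u$ is microlocally pseudodifferential on $\Delta\setminus\Lambda_u$, and lies in $I^{-k-1/2}(\Lambda_u)$ on $\Lambda_u\setminus\Delta$.
2. An artifact is at least $k$ orders smoother than its strongest generator.
3. The gain is $k+\frac12$ if $n=2$ and there are finitely many generating singularities, each conormal to a curve having contact of order exactly one with the artifact circle.

Nguyen [N1] had treated flat surfaces, including a gain of $2k$ at the corners of a rectangle. For the X-ray transform see [K, N2, N3, BFJQ], and for a recent general framework see [QR]. I know of no earlier gain beyond $k$ at a smooth edge without a structural hypothesis on $f$.

### 1.3. New results

For $f\in\mathcal E'(\Omega)$, $s\in\mathbb R$ and $\beta\ge0$, consider the inclusion

$$\mathrm{WF}^{s+k+\beta}(T_uf)\subset \mathrm{WF}^{s+k+\beta}(f)\ \cup\ \Lambda_u\circ\mathrm{WF}^s(f).\tag{1}$$

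It says that artifacts gain $k+\beta$ derivatives over $H^s$ generators. Let $E_\beta(f,s)$ be the set of $u\in I$ for which (1) fails.

**Theorem 1 (arbitrary objects).** Let $n\ge2$ and $k\ge0$.

**(a)** We always have $\mathcal H^{2\beta}(E_\beta(f,s))=0$. In particular, the gain is $k$ for every $u$, and $k+\frac12$ for almost every $u$.

**(b)** Every $u_0\in I$ has a neighbourhood $J$ with the following property. If $\beta>0$, $s\in\mathbb R$, $E\subset J$ and $\mathcal H^{2\beta}(E)=0$, then there is $f\in H^s_{\rm comp}(\Omega)$ with
$$T_uf\notin H^{s+k+\beta}_{\rm loc}(\Omega\setminus\operatorname{supp}f)\quad\text{for every }u\in E.$$
Thus $E\subset E_\beta(f,s)$. For $\beta>\frac12$ one may take $E=J$.

**(c)** Suppose that exactly one of $z_\pm(p)$ lies on $\gamma_{u_0}$, and that $f\in H^{s+k+1/2}$ at $p$. The following are equivalent:

- (i) $f\in H^s$ at every $q$ with $(p,q)\in\Lambda_{u_0}$;
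- (ii) $\int_J\|AT_uf\|^2_{H^{s+k+1/2}}\,du<\infty$ for some neighbourhood $J$ of $u_0$ and some $A$ elliptic at $p$.

Part (c) says that, in mean square over apertures, the gain over the strongest generator is exactly $k+\frac12$ for every object.

Next we allow any window. An *artifact pair* is a pair $(p,q)=([x,z,\tau],[y,z,\tau])$ with $z\in S$, $x\ne y$ and $|x-z|=|y-z|$. Let $\pi_z$ be the orthogonal projection onto $T_zS$, and put
$$\theta(p,q)=(z,2\tau\pi_z(x-y))\in T^*S\setminus0 .$$
Let $C_*^\sigma=B^\sigma_{\infty,\infty}$ be the Hölder–Zygmund space.

**Theorem 2 (arbitrary windows).** Let $\chi\in L^\infty(S)$, $s\in\mathbb R$ and $\sigma>0$.

**(a)** $T_\chi:H^s_{\rm comp}(\Omega)\to H^s_{\rm loc}(\Omega)$ is continuous.

**(b)** Let $(p,q)$ be an artifact pair. There are $A,B$, elliptic at $p,q$ respectively, with $AT_\chi B:H^s\to H^{s+\sigma}$ bounded, if and only if $\chi\in C_*^\sigma$ microlocally at $\theta(p,q)$.

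**(c)** The operator $\psi_1T_\chi\psi_2:H^s\to H^{s+\sigma}$ is bounded for all disjointly supported $\psi_1,\psi_2\in C_c^\infty(\Omega)$ if and only if $\chi\in C_*^\sigma(S)$.

The last theorem concerns a fixed smooth aperture. We use the paired Lagrangian classes $I^{a,b}(\Delta,\Lambda)$ of [GuU], whose elements have order $a+b$ on $\Delta\setminus\Lambda$ and order $a$ on $\Lambda\setminus\Delta$. The *contribution of $q$* means $T_uBf$, where $B$ is a microlocal cutoff to a small conic neighbourhood of $q$.

**Theorem 3 (exact orders).** Let $n\ge2$, $k\ge0$ and $u\in I$.

**(a)** The kernel of $T_u$ lies in $\sum_\pm I^{-k-\frac12,\,k+\frac12}(\Delta,\Lambda_u^\pm)$. On $\Delta\setminus\Lambda_u$ its principal symbol is $\frac12(\chi_u(z_+)+\chi_u(z_-))$. On $\{x\ne y\}$ it is a classical, everywhere elliptic element of $I^{-k-1/2}(\Lambda_u)$.

**(b)** Let $f\in I^m(\Omega,\mathcal L)$ be a compactly supported Lagrangian distribution, and let $p\notin\mathrm{WF}(f)$. Suppose that
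$$d(\rho\circ z_\pm)|_{T_q\mathcal L}\ne0\tag{2}$$
whenever $q\in\mathrm{WF}(f)$ and $(p,q)\in\Lambda_u^\pm$. Then there are finitely many such $q$, and near $p$ the distribution $T_uf$ is the sum of their contributions. Each contribution is Lagrangian of order $m-k-\frac12$, and is elliptic at $p$ if $f$ is elliptic at $q$.

If $\mathcal L=N^*M$ for a hypersurface $M$, then (2) fails exactly when the tangent to the artifact circle is a principal direction of $M$ with centre of curvature $z_\pm(q)$.

**(c)** Let $n=2$, and let $q\neq p$ generate $p$. Let $f$ be classical conormal of order $m$ to a curve, and elliptic at $q$. If the curve has contact of order exactly $j\ge1$ with the artifact circle there, then near $p$ the contribution of $q$ is conormal to the circle and elliptic of order $m-k-\frac1{j+1}$.

The splitting into two Fourier integral operators used below is familiar in thermoacoustic tomography [SU]. Discarding the low frequencies of the window is the idea behind Bony's paraproduct. Averaging against Frostman measures comes from the theory of exceptional projections [F, PS]. We use the standard calculus of Fourier integral operators from [H, Chapter XXV].

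## 2. Reduction to a multiplication operator

Choose a smooth real $\psi$ with $\psi(\tau)=0$ for $\tau\le1$ and $\psi(\tau)=1$ for $\tau\ge2$. Put $a_\pm(\tau)=\psi(\pm\tau)|\tau|^{(n-1)/2}$. Let $\vartheta\in C_c^\infty(\mathbb R)$ equal $1$ near $[0,(\operatorname{diam}\Omega)^2]$. Define

$$U_\pm f(z,t)=\frac{\vartheta(t)}{2\pi}\iint e^{i\tau(t-|y-z|^2)}a_\pm(\tau)f(y)\,dy\,d\tau,$$

$$V_\pm g(x)=\frac1{2\pi^n}\iiint e^{i\tau(|x-z|^2-t)}a_\pm(\tau)\langle z-x,\nu_z\rangle\vartheta(t)g(z,t)\,dt\,d\tau\,dS(z).$$

We regard $\operatorname{supp}\vartheta$ as a subset of a long circle $\mathbb T$, so that the data space $Y=S\times\mathbb T$ is compact. Covectors on $Y$ are written $(z,t;\zeta,\tau)$. For $\pm\tau>0$, set

$$\kappa_\pm[x,z,\tau]=\big(z,\ |x-z|^2;\ 2\tau\pi_z(x-z),\ \tau\big).\tag{3}$$

Let $X^r=L^2(S;H^r(\mathbb T))$. Multiplication by $\chi(z)$ is bounded on every $X^r$, with norm $\|\chi\|_\infty$.

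Call a pseudodifferential operator on $Y$ *admissible* if it has order zero and its wave front set lies in $\{\tau\ne0\}$. On that wave front set, $\langle\tau\rangle\simeq\langle\zeta,\tau\rangle$. Hence admissible operators map $H^r\to X^r$ and $X^r\to H^r$ for every real $r$.

**Lemma 4.** The map $\kappa_\pm$ is a canonical diffeomorphism of $T^*\Omega\setminus0$ onto an open subset of $\{\pm\tau>0\}$. The operators $U_\pm$ and $V_\pm$ are classical elliptic Fourier integral operators of order zero, associated with $\kappa_\pm$ and $\kappa_\pm^{-1}$. The principal symbol of $V_\pm U_\pm$ is $\frac12$. Moreover,

$$T_\chi=V_+\chi U_++V_-\chi U_-+R_\chi,\tag{4}$$

where the kernel of $R_\chi$ is smooth, with seminorms $O(\|\chi\|_\infty)$.

*Proof.* Every ray from a point of $\Omega$ meets $S$ once, transversally. So $(x,z,\tau)\mapsto[x,z,\tau]$ is a diffeomorphism for each sign of $\tau$. The nondegenerate phase $\tau(t-|y-z|^2)$ parametrizes the graph of (3), so $\kappa_\pm$ is canonical and a local diffeomorphism. It is injective because $x-z$ is determined by its length, its tangential part, and the inequality $\langle x-z,\nu_z\rangle<0$.

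The amplitudes are elliptic of order $(n-1)/2$. With one phase variable and $2n$ base variables, the operators therefore have order zero.

Without the factors $\vartheta$, the sum $\sum_\pm V_\pm\chi U_\pm$ is $T_\chi$ with $|\tau|^{n-1}$ replaced by $a_+^2+a_-^2$. This changes only $|\tau|\le2$, giving a smooth kernel. Inserting $\vartheta^2$ also changes the kernel by a smooth function, because the inverse Fourier transform of $a_\pm$ is smooth and rapidly decreasing away from $0$. No derivative falls on $\chi$, so (4) follows.

Finally, put $\xi=2\tau(x-z)$ in the kernel of $V_\pm U_\pm$. The phase becomes $\xi\cdot(x-y)-\tau|x-y|^2$, and $d\xi=2^n|\tau|^{n-1}\langle z-x,\nu_z\rangle\,d\tau\,dS$. The constant becomes $\frac12(2\pi)^{-n}$, which gives the symbol $\frac12$. ∎

Ellipticity gives

$$\mathrm{WF}^r(U_\pm f)=\kappa_\pm\mathrm{WF}^r(f),\qquad \mathrm{WF}^r(V_\pm g)=\kappa_\pm^{-1}\mathrm{WF}^r(g).\tag{5}$$

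Over a compact subset of $\Omega$, we may insert an admissible operator after $U_\pm$ or before $V_\pm$, modulo smoothing operators. Thus $U_\pm:H^r_{\rm comp}\to X^r$ and $V_\pm:X^r\to H^r_{\rm loc}$. With (4), **this proves Theorem 2(a)** and defines $T_\chi$ on $\mathcal E'(\Omega)$.

It also shows that $V_\pm\chi R$ and $R\chi U_\pm$ are smoothing when $R$ is, with bounds $O(\|\chi\|_\infty)$. So the remainders of the usual calculus are harmless even for rough $\chi$.

We record three further facts.

**(F1)** If $\kappa_\pm\mathrm{WF}(A)$ and $\kappa_\pm\mathrm{WF}(B)$ have disjoint projections to $Y$, then $AV_\pm\chi U_\pm B$ is smoothing. Indeed, we can insert disjointly supported cutoffs on the two sides of $\chi$, and they commute with $\chi$.

**(F2)** Let $(p,q)$ be an artifact pair with $\tau>0$. Then $\kappa_+p$ and $\kappa_+q$ have the same base point and the same $\tau$, and their $\zeta$-components differ by $\theta(p,q)$. This difference is nonzero by injectivity. Also $z_-(p)\ne z_-(q)$, because the lines $zx$ and $zy$ are distinct and so meet only at $z$.

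**(F3)** Every $(z,\theta)\in T^*S\setminus0$ equals $\theta(p,q)$ for some artifact pair. Take $x,y=z-\varepsilon\nu_z\pm\varepsilon\theta$ and $\tau=1/(4\varepsilon)$, with $\varepsilon$ small.

The two signs of $\tau$ are symmetric, so we write the local arguments for $\tau>0$. Put $d=n-1$.

## 3. Proof of Theorem 1(a)

Only $0\le\beta\le\frac12$ needs proof. Put $r=s+k+\beta$. Call a finite positive Borel measure $\mu$ on $I$ a *$\beta$-measure* if $\mu(J)\le|J|^{2\beta}$ for all nondegenerate intervals $J$.

Let $\eta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and put $b(v)=\eta(v)v_+^k$. Then

$$\hat b(\xi)=c_k(i\xi)^{-k-1}+O(|\xi|^{-\infty}),\qquad c_k=\Gamma(k+1),\tag{6}$$

and this may be differentiated.

Fix $\eta_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $b^\lambda=b-\eta_0(D/\lambda)b$. By (6), the derivative of $\widehat{b^\lambda}$ has $L^1$ norm $O(\lambda^{-k-1})$, so $|vb^\lambda(v)|\lesssim\lambda^{-k-1}$. Also $|b^\lambda|\lesssim\lambda^{-k}$. This follows from (6) if $k>0$, and from the boundedness of $b$ if $k=0$. Hence
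$$|b^\lambda(v)|\lesssim\lambda^{-k}(1+\lambda|v|)^{-1}.$$
Summing over intervals of length $1/\lambda$ gives, for every $\beta$-measure,

$$\sup_v\int|b^\lambda(v-u)|^2\,d\mu(u)\lesssim\lambda^{-2k-2\beta}.\tag{7}$$

For $P=(z_0,t_0;\omega_0,1)$ with $\rho(z_0)\in I$, define the line
$$\ell(P)=\{(z_0,t_0;\omega_0+\xi\,d\rho(z_0),1):\xi\in\mathbb R\}.$$
If $P=\kappa_+p$ and $u=\rho(z_0)$, then (3) shows that

$$\kappa_+q\in\ell(P)\iff(p,q)\in\Lambda_u^+.\tag{8}$$

**Proposition 5.** Let $g=U_+f$. Suppose that $g\in H^r$ at $P$ and $g\in H^s$ at every point of $\ell(P)$. Then there is $A$, elliptic at $P$, such that
$$\int\|A(\chi_ug)\|_{H^r}^2\,d\mu(u)<\infty$$
for every $\beta$-measure $\mu$.

*Proof.* Take coordinates $z=(z_1,z')\in\mathbb R^d$ near $z_0$ with $z_1=\rho$. Put $b_u(z)=b(z_1-u)$. Choosing $\eta=1$ on a large interval, we have $\chi_u=wb_u$. For $K\subset\mathbb R^d$, write

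$$\|h\|_{r,K}^2=\int_1^\infty\int_{\tau K}\tau^{2r}|\hat h(\zeta,\tau)|^2\,d\zeta\,d\tau.$$

Let $h=\varphi g$, where $\varphi$ is a cutoff equal to $1$ near $(z_0,t_0)$. Let $B_\delta$ be the ball of radius $\delta$ about $\omega_0$, and let $K=B_\delta+\mathbb R\mathbf e_1$.

The function $\hat h$ decreases rapidly in $|\zeta|\ge C|\tau|$ for large $C$, and the part of $\ell(P)$ with $|\zeta|\le C$ is compact. So, if $\operatorname{supp}\varphi$ and $\delta$ are small, the hypotheses give

$$\|h\|_{r,B_{2\delta}}+\|h\|_{s,K}<\infty.\tag{9}$$

Fix $\tau\ge1$, and let $F(z)$ be the Fourier transform of $h$ in $t$, evaluated at $\tau$. Let $F_1$ and $F_2$ be the Fourier projections of $F$ onto $\tau B_{2\delta}$ and $\tau(K\setminus B_{2\delta})$.

Multiplication by $b_u$ changes only the frequency $\zeta_1$. So frequencies outside $\tau K$ cannot reach $\tau B_\delta$. The frequencies of $F_2$ must move by at least $\delta\tau$ to reach it. Therefore

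$$\widehat{b_uF}=\widehat{b_uF_1}+\big(b^{\delta\tau}(z_1-u)F_2\big)^{\wedge}\qquad\text{on }\tau B_\delta .$$

By Plancherel's theorem, Tonelli's theorem and (7),

$$\int\|\widehat{b_uF}\|^2_{L^2(\tau B_\delta)}\,d\mu(u)\lesssim\|F_1\|_2^2+\tau^{-2k-2\beta}\|F_2\|_2^2 .$$

Multiply by $\tau^{2r}$ and integrate in $\tau$. By (9), we get $\int\|b_uh\|_{r,B_\delta}^2\,d\mu(u)<\infty$.

Now take $A$ elliptic at $P$ with sufficiently small wave front set, and take $N$ with $g\in X^{-N}$. The functions $w(\cdot,u)$ are bounded in $C^\infty$. So the elliptic estimate gives
$$\|A(\chi_ug)\|_{H^r}\lesssim\|b_uh\|_{r,B_\delta}+\|g\|_{X^{-N}}$$
uniformly in $u$. ∎

With $A$ as in the proposition, let $E_P=\{u\in I:\|A(\chi_ug)\|_{H^r}=\infty\}$. This set is Borel, since the norm is a countable supremum of Borel functions of $u$. It is null for every $\beta$-measure.

If $\beta=0$, Dirac masses show that $E_P$ is empty. If $\beta>0$, we use Frostman's lemma [M, Theorem 8.8]: a Borel set of positive $\mathcal H^{2\beta}$ measure carries a nonzero $\beta$-measure. In both cases $\mathcal H^{2\beta}(E_P)=0$.

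Let $\mathcal G$ be the set of all $P$ satisfying the hypotheses of Proposition 5. It does not depend on $u$. The elliptic sets of countably many of the operators $A$ cover $\mathcal G$. Hence, for $u$ outside a single $\mathcal H^{2\beta}$-null set, $\chi_ug\in H^r$ at every point of $\mathcal G$. Remove also the corresponding null set for $U_-f$.

Fix a remaining $u$ and a point $p$ outside the right side of (1). Put $P=\kappa_+p$, rescaled so that $\tau=1$. By (5), $g\in H^r$ at $P$. If $z_+(p)\notin\gamma_u$, then $\chi_u$ is smooth near $z_+(p)$. If $z_+(p)\in\gamma_u$, then $P\in\mathcal G$ by (5) and (8). In either case $\chi_ug\in H^r$ at $P$.

The same holds for the other sign. By (4) and (5), $T_uf\in H^r$ at $p$. ∎

## 4. Proof of Theorem 1(c)

Assume that $z_+(p)\in\gamma_{u_0}$. Put $r=s+k+\frac12$, $g=U_+f$ and $P=\kappa_+p$, normalized so that $\tau=1$.

For $u$ near $u_0$, the windows $\chi_u$ are uniformly smooth near $z_-(p)$. So $V_-\chi_uU_-f$ is uniformly $H^r$ at $p$. By (4) and the ellipticity of $V_+$, condition (ii) is equivalent to

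$$\int_J\|A(\chi_ug)\|_{H^r}^2\,du<\infty\quad\text{for some $J$ and some $A$ elliptic at $P$}.\tag{10}$$

By (5) and (8), condition (i) says that $g\in H^s$ on $\ell(P)$. Thus (i) implies (10), by Proposition 5 with Lebesgue measure.

Conversely, assume (10). Use the notation of Proposition 5, but now give both $\eta$ and $\varphi$ small supports. Then
$$b_uh=\big[\varphi\,\eta(z_1-u)/w\big]\,\chi_ug ,$$
where the bracket is smooth and vanishes for $u\notin J$. So $\int_{\mathbb R}\|b_uh\|^2_{r,B_\delta}\,du<\infty$ for small $\delta$. Plancherel's theorem in $u$ gives

$$\int_{\mathbb R}|\widehat{b_uh}(\zeta,\tau)|^2\,du=\frac1{2\pi}\int|\hat b(\zeta_1-\xi)|^2\,|\hat h(\xi,\zeta',\tau)|^2\,d\xi .$$

Fix $M$, and consider the cone $|\xi|<M\tau$, $|\zeta'/\tau-\omega_0'|<\delta/2$. For a point of this cone, the values of $\zeta_1$ with $\zeta\in\tau B_\delta$ fill an interval of length at least $\delta\tau$. On at least half of that interval, $\delta\tau/4\le|\zeta_1-\xi|\le C_M\tau$.

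By (6), the integral of $|\hat b(\zeta_1-\xi)|^2$ over the interval is therefore at least $c_M\tau^{-2k-1}$ for large $\tau$. Since $2r-2k-1=2s$, the function $\tau^s\hat h$ is square integrable at infinity in the cone. As $M$ is arbitrary, $g\in H^s$ on $\ell(P)$. ∎

## 5. Wave packets and the proof of Theorem 1(b)

### 5.1. Wave packets

Let $(p,q)$ be an artifact pair with $\tau=1$. In a chart, write
$$\kappa_+p=(z_0,t_0;\omega_p,1),\qquad \kappa_+q=(z_0,t_0;\omega_q,1),\qquad\theta=\omega_p-\omega_q\ne0 .$$
Fix $0<\delta<|\theta|/4$ and make the following choices.

- $W$ is a real even Schwartz function on $\mathbb R^d$, with $\hat W\ge0$, $\hat W(0)>0$ and $\operatorname{supp}\hat W\subset\{|\zeta|\le\delta\}$. Then $\Phi=\widehat{W^2}$ is even, nonnegative, positive at $0$, and supported in $\{|\zeta|\le2\delta\}$.
- $\varphi_0(z)$ is a real cutoff equal to $1$ near $z_0$.
- $\alpha(t)$ is a real smooth function supported near $t_0$, with $\sum_{l\in\mathbb Z}\alpha(t-2\pi l/L)^2=L/2\pi$ for some large $L$. Then the functions $\alpha(t)e^{i\lambda t}$, $\lambda\in L\mathbb Z$, are orthonormal.

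For $\lambda\ge1$ and $c\in\mathbb R^d$, put

$$G^q_{\lambda,c}(z,t)=\varphi_0(z)\alpha(t)\cdot\lambda^{d/2}e^{i\lambda(t+\omega_q\cdot(z-c))}W(\lambda(z-c)),$$

$$\mathcal K_q=\{(z,t;\zeta,\tau):(z,t)\in\operatorname{supp}(\varphi_0\alpha),\ \tau>0,\ |\zeta/\tau-\omega_q|\le\delta\}.$$

Define $G^p_{\lambda,c}$ and $\mathcal K_p$ in the same way. The sets $\mathcal K_p,\mathcal K_q$ can be placed in any given conic neighbourhoods of $\kappa_+p,\kappa_+q$.

The factor following $\varphi_0\alpha$ has spectrum in $\{\tau=\lambda,\ |\zeta-\lambda\omega_q|\le\delta\lambda\}$, and its $L^2_z$ norm is constant. Hence, uniformly in $c$,

$$\|G^q_{\lambda,c}\|_{H^r}+\|G^q_{\lambda,c}\|_{X^r}\lesssim\lambda^r\qquad(r\in\mathbb R),\tag{11}$$

$$AG^q_{\lambda,c}=O(\lambda^{-\infty})\text{ in }C^\infty\quad\text{if }\mathrm{WF}(A)\cap\mathcal K_q=\emptyset.\tag{12}$$

The same holds for $p$. With the pairing taken in the chart, a change of variables gives

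$$\langle\chi G^q_{\lambda,c},G^p_{\lambda,c}\rangle=\int(\varphi_0^2\chi)(c+z/\lambda)\,e^{-i\theta\cdot z}W(z)^2\,dz=\big[\Phi(D/\lambda-\theta)(\varphi_0^2\chi)\big](c).\tag{13}$$

### 5.2. Assigning frequencies to a null set

**Lemma 6.** Let $\beta>0$, and let $E$ be a nonempty subset of a compact interval $J$ with $\mathcal H^{2\beta}(E)=0$. There are $u_j\in J$ and strictly increasing $\lambda_j\in L\mathbb N$ such that
$$\sum_j\lambda_j^{-2\beta}<\infty,\qquad\liminf_{j\to\infty}\lambda_j|u-u_j|=0\quad\text{for every }u\in E.$$

*Proof.* Suppose that $\beta\le\frac12$. For each $m\ge1$, cover $E$ by intervals with centres in $J$ and radii $r_{m,i}>0$ satisfying $\sum_i(mr_{m,i})^{2\beta}\le2^{-m}$. List all the numbers $mr_{m,i}$ as $R_1\ge R_2\ge\cdots$, and let $u_j$ be the corresponding centres. Then $jR_j\le\sum_iR_i\le\sum_iR_i^{2\beta}\le1$.

The numbers $\lambda_j=L(\lceil1/R_j\rceil+j)$ increase strictly, and $L/R_j\le\lambda_j\le3L/R_j$. This gives the convergence of the series. For $u\in E$, the $m$-th cover supplies an index $j$ with $\lambda_j|u-u_j|\le3L/m$, and different $m$ give different indices.

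If $\beta>\frac12$, take $\lambda_j=Lj$. Since $\sum1/j=\infty$, we can split the indices into consecutive finite blocks and choose the $u_j$ so that, in the $m$-th block, the intervals $|u-u_j|\le1/(mj)$ cover $J$. ∎

### 5.3. The construction

Choose $z_0\in\gamma_{u_0}$ and coordinates with $z_1=\rho$ and $z_0=(u_0,0)$. By (F3) there is an artifact pair $(p,q)\in\Lambda_{u_0}^+$ at $z_0$, with $\theta=\theta_1\mathbf e_1$.

By (F2), $p$ and $q$ have open conic neighbourhoods $\mathcal U_p,\mathcal U_q$ with disjoint projections to $\Omega$ and disjoint images under $z_-$. Choose the packets so that $\mathcal K_p\subset\kappa_+\mathcal U_p$ and $\mathcal K_q\subset\kappa_+\mathcal U_q$. Let $J\subset I$ be a compact interval about $u_0$ on which $\varphi_0(u,0)=1$.

Given a nonempty $E\subset J$ with $\mathcal H^{2\beta}(E)=0$, apply Lemma 6. Put $c_j=(u_j,0)$ and

$$g=\sum_j\lambda_j^{-s-\beta}G^q_{\lambda_j,c_j}.$$

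This is $\varphi_0\alpha$ times a Fourier series in $t$ whose squared $H^s$ norm over a period is comparable to $\sum\lambda_j^{-2\beta}$. So $g\in H^s$ and $\mathrm{WF}(g)\subset\mathcal K_q$. A microlocal parametrix for $U_+$ gives $f\in H^s_{\rm comp}$, supported in the projection of $\mathcal U_q$, with $\mathrm{WF}(f)\subset\mathcal U_q$ and $U_+f-g\in C^\infty$.

Let $u\in E$ and $r=s+k+\beta$. Suppose, for a contradiction, that $T_uf\in H^r_{\rm loc}$ outside $\operatorname{supp}f$. By (F1), $V_-\chi_uU_-f$ is microlocally smooth on $\mathcal U_p$. By (4) and (5), $\chi_ug\in H^r$ on $\mathcal K_p$.

By (11), the sequence $\lambda_j^rG^p_{\lambda_j,c_j}$ is bounded in $H^{-r}$ and tends to zero in $H^{-r-1}$. So it tends weakly to zero in $H^{-r}$. Together with (12), this gives

$$\lambda_j^r\langle\chi_ug,G^p_{\lambda_j,c_j}\rangle\longrightarrow0.\tag{14}$$

Since $\chi_u$ does not depend on $t$, orthogonality in $t$ leaves only the $j$-th term of $g$. By (13), the expression in (14) equals

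$$\int\lambda_j^k(\varphi_0^2\chi_u)(c_j+z/\lambda_j)\,e^{-i\theta_1z_1}W(z)^2\,dz .$$

Pass to a subsequence with $\lambda_j|u-u_j|\to0$. The integrand is then bounded by $C(1+|z|)^kW(z)^2$. By dominated convergence, the limit is $w((u,0),u)\neq0$ times

$$\int(z_1)_+^ke^{-i\theta_1z_1}W(z)^2\,dz=\frac{c_k}{2\pi}\int(i\xi)^{-k-1}\,\Phi((\xi-\theta_1)\mathbf e_1)\,d\xi .$$

The last integral is nonzero, because $\Phi\ge0$, $\Phi(0)>0$, and $\xi$ has constant sign on the support of the integrand. This contradicts (14). ∎

## 6. Proof of Theorem 2(b) and (c)

We use the standard Littlewood–Paley description of microlocal Zygmund regularity. In a chart, $\chi\in C_*^\sigma$ at $(z_0,\theta)$ if and only if

$$\|\Psi(D/\lambda)(\varphi_1\chi)\|_\infty\lesssim\lambda^{-\sigma}\qquad(\lambda\ge1)\tag{15}$$

for some $\varphi_1\in C_c^\infty$ and $\Psi\in C_c^\infty(\mathbb R^d\setminus0)$ with $\varphi_1(z_0)\Psi(\theta)\ne0$. In that case (15) holds for all $\varphi_1,\Psi$ supported sufficiently near $z_0,\theta$.

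**(b)** Normalize $\tau=1$. By (F1) and (F2), the minus term of (4) is microlocally smoothing at $(p,q)$. By the ellipticity of $U_+$ and $V_+$, the stated mapping property is equivalent to the boundedness of

$$\tilde A\chi\tilde B:H^s(Y)\to H^{s+\sigma}(Y)\tag{16}$$

for some admissible $\tilde A,\tilde B$ elliptic at $\kappa_+p,\kappa_+q$. If (16) holds for one such pair, parametrices give it for every pair with wave front sets sufficiently close to these points.

Suppose first that $\chi\in C_*^\sigma$ at $(z_0,\theta)$. Choose $\varphi_0$ and $\delta$ so that (15) holds with $\varphi_1=\varphi_0^2$ and with $\Psi=1$ on $\{|\zeta-\theta|\le3\delta\}$. Set
$$a_p(\zeta,\tau)=\psi(\tau)\hat W(\zeta/\tau-\omega_p),\qquad\tilde A=\varphi_0a_p(D)\varphi_0,$$
and define $a_q$ and $\tilde B$ in the same way.

On the Fourier mode $\tau$ in $t$, the operator $a_p(D)(\varphi_0^2\chi)a_q(D)$ involves only the frequencies of $\varphi_0^2\chi$ within $2\delta\tau$ of $\tau\theta$. So we may replace $\varphi_0^2\chi$ by $\Psi(D/\tau)(\varphi_0^2\chi)$. By (15), the operator norm on $L^2(\mathbb R^d)$ is $O(\tau^{-\sigma})$. Since $|\zeta|\lesssim\tau$ on the supports of $a_p$ and $a_q$, summing over the modes proves (16).

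Conversely, assume (16). We may take $\tilde A,\tilde B$ microlocally equal to the identity near $\mathcal K_p,\mathcal K_q$. By (11) and (12),

$$|\langle\chi G^q_{\lambda,c},G^p_{\lambda,c}\rangle|\lesssim\|G^q_{\lambda,c}\|_{H^s}\|G^p_{\lambda,c}\|_{H^{-s-\sigma}}+O(\lambda^{-\infty})\lesssim\lambda^{-\sigma},$$

uniformly in $c$. By (13), this is (15) with $\Psi=\Phi(\cdot-\theta)$.

**(c)** Necessity follows from (b) and (F3). For sufficiency, take covectors $p,q$ over $\operatorname{supp}\psi_1$ and $\operatorname{supp}\psi_2$. If $\kappa_\pm p$ and $\kappa_\pm q$ have the same base point for one sign, then $(p,q)$ is an artifact pair after rescaling $q$, and (b) applies. Otherwise (F1) applies for both signs. Finite microlocal partitions of unity complete the proof. ∎

**Example (edges and corners).** Suppose that in local coordinates $\chi=w\prod_{i=1}^l(z_i)_+^{k_i}$, with $w$ smooth and $w(0)\ne0$. Let $\theta=(\theta_1,\dots,\theta_l,0)$ with every $\theta_i\ne0$, and let $\Psi$ be a product of small nonnegative bumps centred at $\theta$. Then $\Psi(D)\prod(z_i)_+^{k_i}$ is bounded and nonzero. By homogeneity, the exact exponent in (15) at $(0,\theta)$ is $\sum k_i$.

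For $l=1$, this shows that $k$ is the best gain valid for all objects at any fixed aperture. For $l=2$, it extends the corner gain $2k$ of [N1] to curved surfaces and shows that it is optimal.

## 7. Proof of Theorem 3

**(a)** We use the following description of paired Lagrangian distributions; see [GrU, §1] and [HUV, §5]. Suppose that $X'\in\mathbb R^{d_1}$ and $X''\in\mathbb R^{d_2}$ are among the coordinates $X\in\mathbb R^N$, and that
$$|\partial_X^{\gamma}\partial_{\xi'}^{\alpha'}\partial_{\xi''}^{\alpha''}a|\lesssim\langle\xi',\xi''\rangle^{M-|\alpha'|}\langle\xi''\rangle^{M'-|\alpha''|}.$$
Then $\int e^{i(X'\cdot\xi'+X''\cdot\xi'')}a\,d\xi'\,d\xi''$ lies in
$$I^{\,M+M'+\frac{d_1+d_2}2-\frac N4,\ -M'-\frac{d_2}2}\big(N^*\{X'=0\},\,N^*\{X'=0,X''=0\}\big).$$
These classes are invariant under order-zero Fourier integral operators associated with canonical graphs [GuU].

Near $\gamma_u$, take $z_1=\rho-u$ and write $Z=(z,t)$. The kernel of multiplication by $\chi_u$ is locally

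$$(2\pi)^{-n-1}\iint e^{i((Z-Z')\cdot\Xi+z_1\xi)}\,w(z,u)\,\hat b(\xi)\,d\Xi\,d\xi .\tag{17}$$

Insert the factor $\eta_0(\xi/(C\langle\Xi\rangle))$. The discarded part has output covectors with $|\zeta|\gg|\tau|$. For large $C$ it therefore becomes smoothing after composition with $V_\pm$, over any given compact subset of $\Omega$.

The remaining amplitude satisfies the estimates above with $M=0$, $M'=-k-1$, $d_1=n$, $d_2=1$ and $N=2n$. This gives the orders $(-k-\frac12,k+\frac12)$. By (8), $\kappa_\pm^{-1}$ carries the two relations to $\Delta$ and $\Lambda_u^\pm$. Together with (4), this proves the first assertion. The symbol on $\Delta\setminus\Lambda_u$ follows from Lemma 4 and Egorov's theorem.

Where $|\xi|\simeq|\Xi|$, the amplitude in (17) is classical and elliptic, by (6). Composition with $U_\pm$ and $V_\pm$ preserves both properties. By (F2), $\Lambda_u^+$ and $\Lambda_u^-$ are disjoint off $\Delta$, so the two terms cannot cancel.

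**(b)** In the coordinates above, (2) says that $dz_1\ne0$ on the tangent space of $\kappa_\pm\mathcal L$. That space is Lagrangian, so this holds exactly when the Hamilton field of $z_1$ is not tangent to it. The line $\ell(P)$ is an integral curve of this field. Hence the points $q$ in question are isolated. They form a compact set, so there are finitely many.

By (1) with $\beta=0$, applied for all $s$, the part of $f$ away from these points contributes nothing at $p$. Each $q$ differs from $p$, so only the off-diagonal kernel is involved.

The right projection of $\Lambda_u^\pm$ is a submersion onto the hypersurface $\{\rho\circ z_\pm=u\}$. Thus (2) is precisely the transversality of the composition $\Lambda_u^\pm\circ\mathcal L$. In a transversal composition, orders add and principal symbols multiply [H, Theorem 25.2.3]. Part (a) now gives the order and the ellipticity.

Now let $\mathcal L=N^*M$, and let $\mathbf n$ be a unit normal field of $M$. Near $q$, write $z_\pm=y+r(y)\mathbf n(y)$ for $y\in M$. For $v\in T_yM$,
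$$dz_\pm(v)=(1+r\,d\mathbf n)v+dr(v)\,\mathbf n .$$
The unit tangent $\mathbf t$ of the artifact circle is orthogonal to $\mathbf n$ and to $T_z\gamma_u$. Since $\mathbf n\notin T_zS$, a vector of $T_zS$ lies in $T_z\gamma_u$ exactly when it is orthogonal to $\mathbf t$. As $d\mathbf n$ is symmetric, (2) fails exactly when $(1+r\,d\mathbf n)\mathbf t=0$. This is the stated curvature condition.

**(c)** Near the base point of $q$, use the coordinates $t=|y-z|^2$ and the polar angle $v$ about $z$, with $v=0$ at that point. The curve is $t=t_0+h(v)$, where $h$ vanishes to order exactly $j+1$ at $0$.

By (a) and the normal form of conormal distributions, the kernel (with respect to $dt\,dv$) and $Bf$ are microlocally

$$\int e^{i\tau(|x-z|^2-t)}a_1(x,v,\tau)\,d\tau\qquad\text{and}\qquad\int e^{i\tau(t-t_0-h(v))}a_2(v,\tau)\,d\tau .$$

Here $a_1,a_2$ are classical of orders $-k$ and $m$, and elliptic at $v=0$. Integrating in $t$, the contribution is, modulo smooth terms,

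$$2\pi\int e^{i\tau(|x-z|^2-t_0)}\Big[\int e^{-i\tau h(v)}a_1a_2\,dv\Big]\,d\tau .$$

Change variables so that $h(v)=\pm v^{j+1}$. By one-dimensional stationary phase [H, §7.7], the bracket is a symbol of order $m-k-\frac1{j+1}$. Its leading coefficient is a nonzero multiple of $\int_{\mathbb R}e^{\pm iv^{j+1}}dv$.

This integral equals $2\Gamma(1+\frac1{j+1})$ times $e^{\pm i\pi/(2j+2)}$ for odd $j$, and the same constant times $\cos\frac\pi{2j+2}$ for even $j$. It is nonzero in both cases. ∎
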